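\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\title[Hurwitz zeta-star correspondences]
{The value distribution of the Hurwitz zeta-star correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The zeta-star correspondence and its right derivative are the members $a=1$
and $a=2$ of a family of functions $\Phi_a$, $a>0$, defined by Hurwitz
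multiple zeta-star values of infinite depth.  On small binary cylinders,
the rescaled distribution of $\Phi_a$ approaches the Bernoulli convolution
$\nu_\lambda$ with $\lambda=a/(a+1)$.  Every Bernoulli convolution arises in
this way, including the singular ones attached to Pisot numbers.

We prove that the distribution of $\Phi_a$ is nevertheless absolutely
continuous if and only if $a\ge1$, with no exceptional parameter.  The
smoothing comes from the second term of the local expansion, and from the
fact that consecutive parameters cannot both produce exact overlaps.  For
$a>1$ we also compute the dimension of the conditional measures on the
fibers in terms of $\dim\nu_\lambda$.  The Hausdorff dimension of the graph
equals its local box dimension precisely when $\dim\nu_\lambda=1$.  When $a$
is the golden ratio, the vertical projection of the natural measure on the
graph is absolutely continuous but does not conserve dimension.
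\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A Bernoulli convolution with parameter above $1/2$ is usually absolutely
continuous, but arithmetic coincidences can make it singular.  Multiple
zeta-star values of infinite depth supply a nonlinear counterpart of each
Bernoulli convolution.  This paper decides absolute continuity for all of
these counterparts.  The arithmetic coincidences never destroy the density.
They remain visible in the dimensions of the fibers and of the graph.

\subsection{Hurwitz star values of infinite depth}

Let $\mathbf k=(k_1,\ldots,k_r)$ be an index of positive integers with
$k_1\ge2$.  For $a>0$ consider the normalized Hurwitz star value
\begin{equation}\label{eq:S}
 S_a(\mathbf k)=\sum_{n_1\ge\cdots\ge n_r\ge0}\
 \prod_{i=1}^r\left(\frac a{a+n_i}\right)^{k_i},
 \qquad S_a(\varnothing)=1.
\end{equation}
Thus $S_1(\mathbf k)=\zeta^\star(\mathbf k)$.  Given $0<y<1/2$, let
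$K_1<K_2<\cdots$ be the positions of the ones in its binary expansion,
taken to be terminating if $y$ is dyadic.  Put $K_0=0$,
$k_j=K_j-K_{j-1}$, and
\begin{equation}\label{eq:Phi}
 \Phi_a(y)=\sup_r S_a(k_1,\ldots,k_r).
\end{equation}
We call $\Phi_a$ the \emph{Hurwitz zeta-star correspondence} with parameter
$a$.  It is finite everywhere by Lemma~\ref{lem:raise}.

The function $\Phi_1$ is the zeta-star correspondence of Li \cite{LiTop} and
of Hirose, Murahara and Onozuka \cite{HMO}, an increasing homeomorphism from
$(0,1/2)$ onto $(1,+\infty)$.  The derivative formula of \cite{HMO}, in the
form of \cite[Proposition 2.2]{LiDer}, says that
\begin{equation}\label{eq:derivative}
 \partial_+\Phi_1=\Phi_2.
\end{equation}
Related deformations of star values are studied in \cite{LiRat}.

\subsection{The value distribution as an overlap problem}

Let $\rho_a$ be the image under $\Phi_a$ of Lebesgue measure on $(0,1/2)$.
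Let $\nu_x$ be the law of $\sum_{n\ge1}\omega_nx^n$ for independent fair
digits $\omega_n\in\{0,1\}$.  Throughout the paper,
\begin{equation}\label{eq:parameters}
 \lambda=\frac a{a+1},\qquad \kappa=\frac{a+1}{a+2},\qquad
 \tau=\frac{a+2}{a+3},\qquad \alpha=\dim\nu_\lambda.
\end{equation}
As a binary cylinder shrinks to a non-dyadic point, the rescaled distribution
of $\Phi_a$ on it tends to $\nu_\lambda$; see \eqref{eq:E1}.  The images of
the cylinders overlap when $a>1$.

Li \cite{LiDer} used the equality $\dim\nu_{2/3}=1$ to prove that the graph of
$\Phi_2$ has dimension $\log_2(8/3)$.  That paper conjectures that $\rho_2$ has
a square-integrable density, and it leaves open the fibers and the behavior
of deformed correspondences.  Li and Zhao \cite{LiZhao} have since shown that
every nonempty fiber of $\Phi_2$ has dimension $\log_2(4/3)$.  Their proof
uses the absolute continuity of $\nu_{2/3}$, which they quote from a preprint
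of Banthia.

In both papers the regularity of $\Phi_2$ is inherited from its linear
model.  This cannot work for all $a$.  Although $\nu_\lambda$ is absolutely
continuous for almost every $\lambda>1/2$ \cite{Solomyak}, and indeed outside
a set of dimension zero \cite{Shmerkin}, it is singular and has $\alpha<1$
when $1/\lambda$ is a Pisot number in $(1,2)$ \cite{Erdos39,Garsia}.
Singular examples at quartic Salem numbers are given in \cite{OpenAI}.
Cheng, Fang, Ma and Zhang \cite{CFMZ} obtain an entropy criterion for the
algebraic parameters outside the Salem case.  To our knowledge, absolute
continuity remains undecided for general Salem parameters and for general
transcendental parameters.

\subsection{Main results}

A binary word $w$ is \emph{regular} if it starts with zero, ends with one,
and contains more than $a+4$ zeros.  Let $I_w$ be the interval of points
whose expansion begins with $w$.  Apart from dyadic points, $(0,1/2)$ is a
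countable disjoint union of such intervals.

\begin{theorem}\label{thm:ac}
The measure $\rho_a$ is singular for $0<a<1$ and absolutely continuous for
every $a\ge1$.  If $a>1$ and $w$ is regular, then the distribution of
$\Phi_a$ on $I_w$ has a density in $L^p(\R)$ for some $p>1$, and its Fourier
transform is $O(|\xi|^{-s})$ for some $s>0$.
\end{theorem}

At a Pisot parameter, therefore, the distribution on every cylinder is
absolutely continuous while the limit of the rescaled distributions is
singular.  The density can be unbounded on every open interval meeting its
support; see Proposition~\ref{prop:unbounded}.

The next result measures what remains of the singularity of the linear model.
Let $m_{a,z}$ be the conditional measure of Lebesgue measure on the fiber
$\Phi_a^{-1}(z)$.  Let $\Gamma_a$ be the graph of $\Phi_a$, and let
$\mathfrak m_a$ be the lift of Lebesgue measure to $\Gamma_a$.

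\begin{theorem}\label{thm:fibers}
Let $a>1$.  For $\rho_a$-almost every $z$, the measure $m_{a,z}$ is exact
dimensional of dimension
\begin{equation}\label{eq:d}
 d(a)=\log_2(2\lambda)-(1-\alpha)\log_2(1/\kappa)>0.
\end{equation}
The measure $\mathfrak m_a$ is exact dimensional, with
\begin{equation}\label{eq:graph-measure}
 \dim\mathfrak m_a=
 \begin{cases}
 1+\alpha\log_2(2\lambda),&1<a\le2,\\
 1+d(a),&a\ge2.
 \end{cases}
\end{equation}
\end{theorem}

Since $1/\kappa>2\lambda$ exactly when $a<2$, the dimension conservation
identity $\dim\mathfrak m_a=\dim\rho_a+\dim m_{a,z}$, in the sense of
Furstenberg \cite{Furstenberg}, fails precisely when $1<a<2$ and $\alpha<1$.
For the underlying sets there is a dichotomy.

\begin{theorem}\label{thm:graph}
Let $a>1$.  Over every regular interval $I_w$, the graph of $\Phi_a$ has box
dimension $\log_2(4\lambda)$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
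\item If $\alpha=1$, then $\dimH\Gamma_a=\log_2(4\lambda)$, and
$\dimH\Phi_a^{-1}(z)=\log_2(2\lambda)$ for $\rho_a$-almost every $z$.
\item If $\alpha<1$, then $\dimH\Gamma_a<\log_2(4\lambda)$, and
$\dimH\Phi_a^{-1}(z)<\log_2(2\lambda)$ for $\rho_a$-almost every $z$.
\end{enumerate}
\end{theorem}

Part (i) covers all rational and all transcendental $a>1$.  Its case $a=2$
is contained in \cite{LiDer,LiZhao}.  Part (ii) is the analogue of the
dimension drop found by Przytycki and Urba\'nski \cite{PU} for linear digit
series.

\subsection{Mechanism, external inputs, and organization}

The increments of $\Phi_a$ are those of the Bernoulli series, weighted by
$\Phi_{a+1}$.  Applying this twice shows that, on a cylinder $v$ of length
$n$, the function $\Phi_a$ is close to an affine image of
\[
 U+\kappa^nR(v)W,\qquad
 U=\sum_i\omega_i\lambda^i,\qquad
 W=\sum_{j\le i}\omega_i\omega_j\lambda^i\kappa^j.
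\]
So each cylinder carries a projection of one planar measure, the law of
$(U,W)$.  We show that this measure has dimension greater than one, and then
average over the factor $R(v)$.

Three Bernoulli convolutions take part.  The measure $\nu_\lambda$ is the
law of $U$, the measure $\nu_\kappa$ describes the slopes inside the planar
measure, and $\nu_\tau$ governs $R(v)$.  The arithmetic point is
Lemma~\ref{lem:exclusion}: if the first has exact overlaps, then the other
two have none.  The entropy lost by $U$ is thus recovered by the slopes.

Estimating Littlewood--Paley pieces in $L^1$ by averaging over the directions
of cylinders is the approach of Algom, Rodriguez Hertz and Wang \cite{ARW}
and of Jin and Sahlsten \cite{JS}, who work with rotations or with strongly
irreducible linear parts.  Our system is triangular, and all the projections
degenerate to $U$, which may be singular.  The averaging estimate is a discrete
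form of Falconer's bound for exceptional projections \cite{Falconer}, and the
planar estimate follows C\'ordoba's count of crossing tubes \cite{Cordoba}.
When $\alpha=1$ we combine full dimension with Fourier decay, in the spirit
of \cite{Shmerkin}.  The dimension theorems that we import are stated in
Proposition~\ref{prop:inputs}.  No absolute continuity theorem for Bernoulli
convolutions is used.

Section~\ref{sec:hierarchy} derives the local expansions.
Section~\ref{sec:entropy} compares consecutive Bernoulli convolutions, and
Section~\ref{sec:planar} turns the comparison into non-concentration
estimates.  Theorem~\ref{thm:ac} is proved in Section~\ref{sec:ac}, and the
other two theorems in Section~\ref{sec:dimensions}.
Section~\ref{sec:examples} treats two explicit parameters.

\section{The hierarchy of Hurwitz star sums}\label{sec:hierarchy}

\subsection{Raising the parameter}

For a finite word $v$ starting with zero, let $S_a(v)$ be the value
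\eqref{eq:S} at the index determined by the ones of $v$.  In particular
$S_a(v0)=S_a(v)$.

\begin{lemma}\label{lem:raise}
For every $b>0$,
\begin{equation}\label{eq:raise}
 S_b(v1)=S_b(v)+\left(\frac b{b+1}\right)^{|v|+1}S_{b+1}(v1).
\end{equation}
If $w$ starts with zero, ends with one, and has more than $b$ zeros, then
$S_b(wv)$ is bounded uniformly in $v$.
\end{lemma}

\begin{proof}
The terms of $S_b(v1)$ with $n_r=0$ add up to $S_b(v)$.  In the other terms
all variables are positive.  Replacing each $n_i$ by $n_i+1$ gives
\eqref{eq:raise}, since the weight of the index is $|v|+1$.

Let $w$ have $e$ zeros, and let $c_n$ be the part of $S_b(w)$ in which the
last variable equals $n$.  As in \cite[Section 2]{LiDer},
$c_n=O((n+1)^{-e-1})$.  Indeed, this is clear in depth one, and appending an
entry $k$ replaces $e$ by $e+k-1$ and $c_n$ by
$(b/(b+n))^k\sum_{n'\ge n}c_{n'}$.  In $S_b(wv)$, fix this variable $n$ and
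lower all later exponents to one.  Counting the multiplicity of each positive
value bounds the sum over the later variables by
\[
 \prod_{m=1}^n\left(1-\frac b{b+m}\right)^{-1}=O\bigl((n+1)^b\bigr).
\]
The series $\sum_n(n+1)^{b-e-1}$ converges because $e>b$.
\end{proof}

\subsection{Expansions on a cylinder}

Let $\PP$ be the fair product measure on $\Omega=\{0,1\}^{\N}$.  Write
$\omega|n$ for the first $n$ digits of $\omega$ and $\omega^{(n)}$ for the
remaining tail.  A function on $\Omega$ is evaluated at a finite word by
appending zeros.  Put $\mu=\lambda\kappa$ and
\[
 U_x(\omega)=\sum_{n\ge1}\omega_nx^n,\qquad
 U=U_\lambda,\qquad V=U_\kappa,\qquad
 W(\omega)=\sum_{n\ge1}\omega_n\lambda^nV(\omega|n).
\]

Fix a regular word $w$.  Constants in $O(\cdot)$, $\lesssim$ and $\asymp$
may depend on $a$, on $w$, and on auxiliary parameters that have been fixed.
For $0\le j\le4$ set
\[
 \lambda_j=\frac{a+j}{a+j+1},\qquad
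 F_j(\omega)=\left(\frac a{a+j}\right)^{|w|}
 \lim_{n\to\infty}S_{a+j}\bigl(w\,(\omega|n)\bigr).
\]
Then $F=F_0$ is $\Phi_a|_{I_w}$ in symbolic coordinates, apart from countably
many sequences.  By Lemma~\ref{lem:raise}, each $F_j$ lies between two
positive constants, and for $|v|=n$ and $j\le3$,
\begin{equation}\label{eq:chain}
 F_j(v\omega)=F_j(v)+\lambda_j^n\sum_{i\ge1}
 \omega_i\lambda_j^iF_{j+1}\bigl(v\,(\omega|i)\bigr).
\end{equation}

\begin{lemma}\label{lem:expansions}
Put $R=F_2/F_1$, $B=F_3/F_1$ and $\vartheta=\max(\lambda_3,\kappa/\tau)<1$.
Uniformly in $|v|=n$ and $\omega\in\Omega$,
\begin{align}
 F(v\omega)&=F(v)+\lambda^nF_1(v)U(\omega)+O(\mu^n),\label{eq:E1}\\
 F(v\omega)&=F(v)+\mu^nF_1(v)\bigl(\kappa^{-n}U(\omega)+R(v)W(\omega)\bigr)
 +O(\mu^n\tau^n),\label{eq:E2}\\
 R(v\omega)&=R(v)+\tau^nB(v)U_\tau(\omega)+O(\tau^n\vartheta^n).\label{eq:ER}
\end{align}
\end{lemma}

\begin{proof}
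By \eqref{eq:chain}, $F_j(v\omega)=F_j(v)+O(\lambda_j^n)$ for $j\le3$.
Substituting this in \eqref{eq:chain} gives
\[
 F_j(v\omega)=F_j(v)+\lambda_j^nF_{j+1}(v)U_{\lambda_j}(\omega)
 +O(\lambda_j^n\lambda_{j+1}^n)\qquad(j\le2).
\]
The case $j=0$ is \eqref{eq:E1}.  Substituting the case $j=1$ in
\eqref{eq:chain} gives \eqref{eq:E2}.  Dividing the case $j=2$ by
$F_1(v\omega)=F_1(v)+O(\kappa^n)$ gives \eqref{eq:ER}.
\end{proof}

\section{Consecutive Bernoulli convolutions}\label{sec:entropy}

From now on $a>1$ unless stated otherwise, so that
$1/2<\lambda<\kappa<\tau<1$ and $1/\kappa=2-\lambda$.

\subsection{Entropy and the imported dimension theorems}

For a random vector $X$ in $\R^d$ and $\delta=(\delta_1,\ldots,\delta_d)$,
let $[X]_\delta=(\lfloor X_i/\delta_i\rfloor)_i$ be its grid cell.  We write
$H$ for Shannon entropy, with natural logarithms.  For $x\in(0,1)^d$ put
$U_x=(U_{x_i})_i$, $x^n=(x_i^n)_i$, and
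\[
 h(x)=\limsup_{n\to\infty}\frac1nH([U_x]_{x^n}).
\]
A number $x\in(0,1)$ has \emph{exact overlaps} if it is a root of a nonzero
polynomial with coefficients in $\{-1,0,1\}$.  This is equivalent to
$g(x)<\log2$, where
\[
 g(x)=\lim_{L\to\infty}\frac1LH(U_x(\omega|L))
 =\inf_{L\ge1}\frac1LH(U_x(\omega|L))
\]
is the Garsia entropy.  Recall that the dimension of a compactly supported
exact dimensional measure is also its entropy dimension.

\begin{proposition}\label{prop:inputs}
Let $1/2<x<y<1$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The measure $\nu_x$ is exact dimensional, and
\[
 h(x)=\log(1/x)\dim\nu_x=\log2-H(\omega_1\mid U_x).
\]
\item A self-similar measure on $\R$ with algebraic maps and no exact overlaps
has dimension equal to the minimum of one and its similarity dimension.
If $x$ is algebraic, then $h(x)=\min(\log(1/x),g(x))$.
\item If $x$ is algebraic, then $\dim\nu_x\ge0.82$.
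\item If $x$ and $y$ are transcendental, then $\dim\nu_x=1$, and the law of
$(U_x,U_y)$ is exact dimensional of dimension
$\min(2,1+\log(2y)/\log(1/x))$.
\item Let $0<r<1$.  Let $A_1,A_2,\ldots$ be independent identically
distributed nonempty finite subsets of $\R$, taking finitely many values,
not all singletons.  Suppose that for some $c>0$ and all $n$, distinct choices
of $s_j\in A_j$ always give sums $\sum_{j\le n}r^{j-1}s_j$ at distance at least
$c^n$.  Given the sets, choose the $s_j$ independently and uniformly.  Then
the conditional law of $\sum_{j\ge1}r^{j-1}s_j$ is almost surely exact
dimensional of dimension $\min(1,\EE\log|A_1|/\log(1/r))$.
\end{enumerate}
\end{proposition}

Part (i) is due to Feng and Hu \cite{FengHu}, and part (ii) to Hochman
\cite{Hochman}; see also \cite[Section 3.4]{BV}.  Part (iii) is due to Hare
and Sidorov \cite{HS}.  Part (iv) combines Varj\'u's theorem \cite{Varju} with
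that of Rapaport and Ren \cite[Theorem 1.1]{RR}.  Part (v) is a special case
of results of Saglietti, Shmerkin and Solomyak
\cite[Theorems 1.2 and 1.3]{SSS}.

\subsection{An exclusion principle for exact overlaps}

\begin{lemma}\label{lem:exclusion}
If $\lambda$ has exact overlaps, then neither $\kappa$ nor $\tau$ does.
\end{lemma}

\begin{proof}
A number with exact overlaps is a root of a polynomial $P$ with coefficients
in $\{-1,0,1\}$ and $P(0)=\pm1$.  It is therefore an algebraic unit whose
conjugates have modulus strictly between $1/2$ and $2$.  Put $r=0.62$.  If
$P$ had two zeros in $|z|<r$, Jensen's formula on $|z|^2=2/3$ would give
\[
 \frac{2}{3r^2}\le\Bigl(\sum_{n\ge0}(2/3)^n\Bigr)^{1/2}=\sqrt3,
\]
which is false; compare \cite{BBBP}.  Hence at most one conjugate has modulus
below $r$.  By reversing $P$, at most one has modulus above $1/r$.  In
particular, nonreal conjugates have modulus in $[r,1/r]$.

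Suppose that $\lambda$ and $\kappa$ both have exact overlaps.  For a conjugate
$z$ of $\lambda$ put $p=|z|$ and $q=|2-z|$, and note that $1/(2-z)$ is a
conjugate of $\kappa$.  If $z$ is nonreal, then $|p-q|\le1/r-r<1$.  If $z$ is
real, then $p,q<2$ forces $p+q=2$, and $p,q>1/2$ again gives $|p-q|<1$.  By
the parallelogram law,
\[
 |1-z|^2=pq+\tfrac12(p-q)^2-1<pq.
\]
Multiply over all conjugates.  Since $\lambda$ and $2-\lambda$ are units, the
nonzero algebraic integer $1-\lambda$ has norm of modulus less than one, a
contradiction.

Suppose that $\lambda$ and $\tau$ both have exact overlaps.  Then
$1/a=1/\lambda-1$ and $1/(a+3)=1-\tau$ are algebraic integers, so
\begin{equation}\label{eq:norm}
 \prod_z|z(z+3)|\le1,
\end{equation}
where $z$ runs over the conjugates of $a$.  All but at most two of them
satisfy
\[
 |z|\ge r|z+1|,\qquad |z+3|\ge r|z+2|,
\]
and the others satisfy these inequalities with $1/2$ in place of $r$.  The
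conditions and the product $|z(z+3)|$ are invariant under $z\mapsto-3-z$, so
to bound the product we may assume $s=|z|\le|z+3|$.  If $s\ge3/2$, the product
exceeds one.  Otherwise it is at least $s(3-s)$, and $s\ge r(1-s)$ gives
$s\ge31/81$.  Thus the product is at least $6572/6561>1$.  For the exceptional
conjugates the same argument gives $s\ge1/3$ and the bound $8/9$.  Finally,
$a(a+3)>4$.  The left side of \eqref{eq:norm} therefore exceeds
$4(8/9)^2>1$, a contradiction.
\end{proof}

\subsection{Sparseness of large Fourier coefficients}

We normalize $\widehat\sigma(\xi)=\int e^{-2\pi i\xi\cdot z}\,d\sigma(z)$.
For a finite measure $\sigma$ on $\R^d$ we use the standard comparison
\begin{equation}\label{eq:plancherel}
 \int_{|\xi_i|\le T_i}|\widehat\sigma(\xi)|^2\,d\xi
 \asymp T_1\cdots T_d\sum_Q\sigma(Q)^2,
\end{equation}
where $Q$ runs over the grid boxes with sides $1/T_i$.  The next lemma is the
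counting argument of Erd\H os and Kahane \cite{Erdos40,Kahane}, applied to
frequencies.

\begin{lemma}\label{lem:sparse}
Let $x_1,\ldots,x_d\in(0,1)$ be distinct, and let $\nu_x$ be the law of $U_x$.
For every $\eps>0$ there is $c>0$ such that, for all $M\ge1$, the set
\[
 \{\xi:\ |\xi_i|\le x_i^{-M}\ (1\le i\le d),\
 |\widehat\nu_x(\xi)|>e^{-cM}\}
\]
is covered by $O(e^{\eps M})$ unit cubes.
\end{lemma}

\begin{proof}
Put $s_n=\sum_i\xi_ix_i^n$, so that
$|\widehat\nu_x(\xi)|=\prod_{n\ge1}|\cos\pi s_n|$.  Let $N_n$ be an integer
nearest to $s_n$.  The last $d$ of the integers $N_1,\ldots,N_M$ are bounded.
A fixed linear recurrence expresses $s_n$ through $s_{n+1},\ldots,s_{n+d}$.
So $N_{n+1},\ldots,N_{n+d}$ leave at most $C$ choices for $N_n$.  They leave
only one if the $d+1$ rounding errors involved are below a small constant
$\varrho$.  If $|\widehat\nu_x(\xi)|>(\cos\pi\varrho)^{bM}$, then fewer than
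$bM$ of the first $M$ errors reach $\varrho$.  The number of possible
sequences is then
\[
 \lesssim C^{(d+1)bM}\sum_{i\le bM}\binom Mi\lesssim e^{\eps M}
\]
for small $b$.  By the Vandermonde determinant, $N_1,\ldots,N_d$ determine
$\xi$ up to a bounded error.
\end{proof}

\subsection{The entropy surplus}

Put $\chi=\log(1/\lambda)$ and $\chi'=\log(1/\kappa)$.  Define $t\ge0$ and
$\beta\ge0$ by
\begin{equation}\label{eq:t-beta}
 h(\lambda,\kappa)=\alpha\chi+t\chi',\qquad
 \beta=\frac{\chi'}{\chi+\chi'}\min(\alpha,t).
\end{equation}
The number $t$ is the dimension that $V$ retains once $U$ is known.

\begin{lemma}\label{lem:deficit}
For every $a>1$ one has $(1-\alpha)\chi'<\log(2\lambda)$.
\end{lemma}

\begin{proof}
If $\lambda\ge2/3$, then $\chi'=\log(2-\lambda)\le\log(2\lambda)$, and
$\alpha>0$ suffices.  Let $\lambda<2/3$.  Rescale $U$ to have range $[0,1]$,
and let $G$ be its distribution function.  Then $G(1-x)=1-G(x)$, and
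$G(x)\ge G(x/\lambda)/2$ with equality for $x\le1-\lambda$.  In particular
$G(1/2)=1/2$, $G(1/3)\ge1/4$ and $G(2/3)\le3/4$.  These values give
$G(x)\le3x/2$ for $x\ge1/3$, and the equality extends this bound to all $x>0$.

The first digit is determined by the rescaled sum outside
$[1-\lambda,\lambda]$, and this interval has probability $G(2-1/\lambda)$.
Hence
\[
 H(\omega_1\mid U)\le3\log2\,\Bigl(1-\frac1{2\lambda}\Bigr)
 \le3\log2\cdot\log(2\lambda).
\]
Proposition~\ref{prop:inputs}(i) now gives
$(1-\alpha)\chi\le(3\log2-1)\log(2\lambda)$.  Moreover $\chi'\le1-\lambda$ and
$\chi\ge(1-\lambda)+(1-\lambda)^2/2\ge\frac76(1-\lambda)$.  Since
$\frac67(3\log2-1)<1$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:surplus}
For every $a>1$ one has $\alpha+\beta>1$.  If $\alpha<1$, then
$g(\lambda)=\alpha\chi$ and $\dim\nu_\tau=1$.
\end{proposition}

\begin{proof}
When $\alpha=1$ it is enough to prove $t>0$.

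{\bf Case 1: $a$ is transcendental.}  Here $\alpha=1$.  Refining the grid
$(\lambda^n,\kappa^n)$ to $(\lambda^n,\lambda^n)$ adds at most
$n(\chi-\chi')+O(1)$ to the entropy.  So Proposition~\ref{prop:inputs}(iv)
gives $h(\lambda,\kappa)\ge\min(\chi+\chi',\log2)>\chi$.

{\bf Case 2: $a$ is algebraic and $\lambda$ has no exact overlaps.}  Again
$\alpha=1$.  Suppose that $t=0$.  Choose $m$ with $(m-1)\log2>m\chi$, and write
$(U,V)=Y+Z$, where $Z$ collects the digits in positions divisible by $m$.
The summands are independent.  Let $H_n$ denote entropy in the grid
$(\lambda^n,\kappa^n)$.  The first coordinate of $Y$ has dimension one by
Proposition~\ref{prop:inputs}(ii), so $H_n(Y)\ge\chi n-o(n)$.  Also
$H_n(Y+Z)\le\chi n+o(n)$.  For independent copies $Z_1,\ldots,Z_k$ of $Z$, the
Kaimanovich--Vershik inequality \cite{KV} (see \cite[Section 4]{Hochman}),
applied to the discretized vectors, gives
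\begin{align*}
 H_n(Z_1+\cdots+Z_k)&\le H_n(Y+Z_1+\cdots+Z_k)+O(k)\\
 &\le kH_n(Y+Z)-(k-1)H_n(Y)+O(k)\le\chi n+o(n).
\end{align*}
On the other hand, $Z$ has law $\nu_x$ with $x=(\lambda^m,\kappa^m)$.  Let
$n=mM$.  By Lemma~\ref{lem:sparse}, the integral of $|\widehat\nu_x|^{2k}$
over $|\xi_i|\le x_i^{-M}$ is $O(e^{\eps M})$ once $k$ is large.  Shannon
entropy is at least minus the logarithm of the collision probability, so
\eqref{eq:plancherel} yields
$H_n(Z_1+\cdots+Z_k)\ge(\chi+\chi')n-\eps M-O(1)$.  This is a contradiction for
$\eps<\chi'$.

{\bf Case 3: $\lambda$ has exact overlaps.}  By Lemma~\ref{lem:exclusion}, the
algebraic numbers $\kappa$ and $\tau$ have none.  In particular
$\dim\nu_\tau=1$.  Cut $\omega$ into blocks $b_1,b_2,\ldots$ of a large length
$L$, and put
\[
 A_j=\{V(b):|b|=L,\ U(b)=U(b_j)\}.
\]
Since $V$ is injective on words of length $L$, these sets determine $U$.
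Liouville's inequality for $\kappa$ gives the separation required in
Proposition~\ref{prop:inputs}(v), with $r=\kappa^L$.  Also
$\EE\log|A_1|=L\log2-H(U(\omega|L))$.  Now
\[
 H([(U,V)]_{(\lambda^n,\kappa^n)})
 \ge H([U]_{\lambda^n})+H([V]_{\kappa^n}\mid A_1,A_2,\ldots).
\]
Divide by $n$, and let first $n$ and then $L$ tend to infinity.  We obtain
\begin{equation}\label{eq:t-lower}
 t\chi'\ge\min(\chi',\log2-g(\lambda))>0.
\end{equation}

It remains to treat $\alpha<1$, in which case $g(\lambda)=\alpha\chi$ by
Proposition~\ref{prop:inputs}(ii).  The inequality $\lambda(2-\lambda)^2>1$
gives $\chi<2\chi'$.  So if $t\ge\alpha$, then $\alpha+\beta>4\alpha/3>1$ by
Proposition~\ref{prop:inputs}(iii).  If $t<\alpha$, then \eqref{eq:t-lower}
gives $t\chi'\ge\log2-\alpha\chi$, and Lemma~\ref{lem:deficit} yields
\[
 (\alpha+\beta-1)(\chi+\chi')\ge\log(2\lambda)-(1-\alpha)\chi'>0.\qedhere
\]
\end{proof}

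\section{Non-concentration estimates}\label{sec:planar}

\subsection{From entropy to exponential bounds}

Let $n$ be a large parameter.  A quantity is \emph{exponentially small} if it
is $O(e^{-cn})$ for some $c>0$.  For a discrete random variable $Y$ and a
number $p$, both depending on $n$, write $Y\preceq p$ if, for every $\eps>0$,
the atoms of $Y$ of probability greater than $e^{\eps n}p$ have exponentially
small total mass.  All such statements below are uniform over grid sizes in
$[e^{-Cn},1]$, for any fixed $C$.

We use the following criterion.  Suppose that for every $\eps>0$ there is an
event $G$ with exponentially small complement such that
\begin{equation}\label{eq:criterion}
 \sum_y\PP(G,\,Y=y)^2\lesssim e^{\eps n}p.
\end{equation}
Then $Y\preceq p$.  Indeed, the atoms with less than half of their mass in $G$
have total mass at most $2\PP(G^c)$.  Among the others, those of probability
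above $e^{2\eps n}p$ have total mass $O(e^{-\eps n})$.  In particular,
$Y'\preceq p$ implies $Y\preceq p$ whenever $Y$ determines $Y'$ up to $O(1)$
choices.

The next lemma adapts the proof of the continuity of $L^q$ dimensions at
$q=1$ in \cite{ShSo}.

\begin{lemma}\label{lem:transfer}
Let $x\in(0,1)^d$, and let $X:\Omega\to\R^d$ be bounded.  Suppose that,
uniformly as $|v|\to\infty$,
\[
 X_i(v\omega)=X_i(v)+x_i^{|v|}\bigl(b_i(v)U_{x_i}(\omega)+o(1)\bigr),
 \qquad b_i(v)\asymp1.
\]
Then $[X]_{x^k}\preceq e^{-kh(x)}$, uniformly for $0\le k\le Cn$.
\end{lemma}

\begin{proof}
For $q>1$ let $H^q(Y)=(1-q)^{-1}\log\sum_y\PP(Y=y)^q$.  Convexity of
$s\mapsto s^q$ gives two facts.  If $Y$ determines $Y'$ up to $M$ choices,
then
\[
 H^q(Y)\ge H^q(Y,Y')-\log M\ge H^q(Y')-\log M.
\]
If $Y$ is a function of $\omega|k$, and $H^q(Y')\ge b$ conditionally on each
value of $\omega|k$, then $H^q(Y,Y')\ge H^q(Y)+b$.

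Put $Y_k=[X(\omega|k)]_{x^k}$.  Given $\eps>0$, choose a large $m$ and then $q$
close to one with $H^q([U_x]_{x^m})\ge(h(x)-\eps)m$.  For large $k$ and a fixed
value of $\omega|k$, the variable $Y_{k+m}$ determines
$[U_x(\omega^{(k)})]_{x^m}$ up to a number of choices that is bounded
independently of $k$ and $m$.  Without any conditioning, $Y_{k+m}$ determines
$Y_k$ in the same sense.  For $m$ large the two facts give
\[
 H^q(Y_{k+m})\ge H^q(Y_k)+(h(x)-2\eps)m.
\]
By iteration, $H^q([X]_{x^k})\ge(h(x)-2\eps)k-O(1)$ for all $k$.  By Markov's
inequality, the atoms of a variable $Y$ of probability above $e^{-H^q(Y)+\eps n}$
have total mass at most $e^{-(q-1)\eps n}$.  This proves the lemma.
\end{proof}

Applying the lemma to $U$, to $(U,V)$ and, by \eqref{eq:ER}, to $R$, we get
\begin{equation}\label{eq:basic}
 [U]_\delta\preceq\delta^\alpha,\qquad
 [(U,V)]_{(\lambda^j,\kappa^j)}\preceq\lambda^{j\alpha}\kappa^{jt},\qquad
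 [R]_\delta\preceq\delta^{\dim\nu_\tau}.
\end{equation}
We also need a bound in the opposite direction, and a rule for refining the
first coordinate.

\begin{lemma}\label{lem:cover}
For every $\eps>0$ there is $c>0$ such that, for all but a proportion
$O(e^{-c\ell})$ of the words $u$ of length $\ell$, the value $U(u)$ lies in one
of $O(\lambda^{-\alpha\ell}e^{\eps\ell})$ fixed intervals of length
$\lambda^\ell$.
\end{lemma}

\begin{proof}
This is trivial for $\alpha=1$.  Otherwise $g(\lambda)=\alpha\chi$ by
Proposition~\ref{prop:surplus}.  Choose $L$ with
$H(U(\omega|L))<(\alpha\chi+\eps/2)L$.  The values of $U$ on consecutive blocks
of length $L$ are independent and identically distributed, and they determine
$U(u)$ to within $O(\lambda^\ell)$.  By Chernoff's bound, outside an event of
probability $O(e^{-c\ell})$ the observed sequence of block values has
probability at least $e^{-(\alpha\chi+\eps)\ell}$.  There are at most
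$e^{(\alpha\chi+\eps)\ell}$ such sequences.
\end{proof}

\begin{lemma}\label{lem:refine}
Suppose that $Z(\omega)=Z(\omega|j)+O(\delta')$ and
$[(U,Z)]_{(\lambda^j,\delta')}\preceq p$.  Then
$[(U,Z)]_{(\lambda^j\delta,\delta')}\preceq p\,\delta^\alpha$.
\end{lemma}

\begin{proof}
Let $G$ be the event that the cell $[(U,Z)(\omega|j)]_{(\lambda^j,\delta')}$
has probability at most $e^{\eps n}p$ and the cell $[U(\omega^{(j)})]_\delta$
has probability at most $e^{\eps n}\delta^\alpha$.  Its complement is
exponentially small.  A cell of the refined grid leaves $O(1)$ choices for the
first cell and, once $\omega|j$ is fixed, $O(1)$ choices for the second.  By
independence, it meets $G$ in probability $O(e^{2\eps n}p\delta^\alpha)$.  Now
apply \eqref{eq:criterion}.
\end{proof}

\subsection{The planar model}

\begin{proposition}\label{prop:planar}
For $e^{-Cn}\le\delta_1\le\delta_2\le1$,
\begin{equation}\label{eq:planar}
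 [(U,W)]_{(\delta_1,\delta_2)}\preceq\delta_1^\alpha\delta_2^\beta.
\end{equation}
\end{proposition}

\begin{proof}
Since $W(\omega)=W(\omega|j)+O(\lambda^j)$, Lemma~\ref{lem:refine} reduces the
assertion to $\delta_1=\delta_2=\mu^k$.  That lemma and \eqref{eq:basic} also
give
\[
 [(U,V)(\omega|k)]_{(\lambda^k,\kappa^j)}\preceq\lambda^{k\alpha}\kappa^{jt},
 \qquad
 [U(\omega^{(k)})]_{\kappa^j}\preceq\kappa^{j\alpha}\qquad(0\le j\le k).
\]
Let $G$ be the event that all these cells have probability at most
$e^{\eps n}$ times the stated bounds.  Its complement is exponentially small,
and it is the intersection of a condition on the prefix and a condition on
the tail.

For $|u|=k$ we have $U(u\omega)=U(u)+\lambda^kU(\omega)$ and
\[
 W(u\omega)=L_u\bigl(U(u\omega)\bigr)+\mu^kW(\omega),\qquad
 L_u(x)=W(u)+V(u)(x-U(u)).
\]
Thus the cylinder $u$ lies within $O(\mu^k)$ of a line of slope $V(u)$.

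Take independent sequences $u\omega$ and $u'\omega'$.  We bound the probability
that both lie in $G$ and give points in the same square of side $\mu^k$.  In
that event $|U(u)-U(u')|\lesssim\lambda^k$.  Let $j\le k$ be maximal with
$|V(u)-V(u')|\le\kappa^j\sup V$.  Given $u$ and $j$, the admissible $u'$ have
probability $O(e^{\eps n}\lambda^{k\alpha}\kappa^{jt})$.

Next fix $u$ and $u'$.  The lines $L_u$ and $L_{u'}$ differ by $O(\mu^k)$ at
$x=U(u\omega)$.  If $j<k$, their slopes differ by $\asymp\kappa^j$, so
$U(\omega)$ lies in a fixed interval of length $O(\kappa^{k-j})$.  For $j=k$
this conclusion is trivial.  The admissible $\omega$ therefore have
probability $O(e^{\eps n}\kappa^{(k-j)\alpha})$.  Finally, given $u$, $u'$ and
$\omega$, the value $U(\omega')$ lies in an interval of length $O(\kappa^k)$,
which costs $O(e^{\eps n}\kappa^{k\alpha})$.  The total is
\[
 \lesssim e^{3\eps n}\mu^{k\alpha}\sum_{j=0}^k\kappa^{jt+(k-j)\alpha}
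 \le(k+1)e^{3\eps n}\mu^{k(\alpha+\beta)},
\]
by \eqref{eq:t-beta}.  The criterion \eqref{eq:criterion} completes the proof.
\end{proof}

\section{Absolute continuity}\label{sec:ac}

\subsection{Smoothing by averaging over cylinders}

Let $\rho^v$ be the law of $F(v\omega)$.  Fix a Schwartz function $\varphi$
whose Fourier transform equals one on $[-1,1]$ and vanishes outside $(-2,2)$.
Write $\varphi_\delta(x)=\delta^{-1}\varphi(x/\delta)$ and
$\psi=\varphi_{1/2}-\varphi$, so that $\widehat\psi$ is supported in
$1\le|\xi|\le4$.  The symbol $\EE_v$ denotes the average over words of length
$n$.

\begin{proposition}\label{prop:smoothing}
Fix $0<\eta<\log(1/\tau)$, and put $\delta_n=\mu^ne^{-\eta n}$.  Then
$\EE_v\|\psi_\delta*\rho^v\|_1$ is exponentially small, uniformly for
$\delta_{n+1}\le\delta\le\delta_n$.
\end{proposition}

\begin{proof}
Put $T=e^{\eta n}$, so that $T\kappa^n\le T\tau^n$ is exponentially small.  The
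number $\eps>0$ will be chosen last.

{\bf Step 1: localization.}  Let $\ell$ be minimal with
$\lambda^\ell\le\kappa^n$.  Define $J\in\Z$, $X\in[0,1)$, $Y$ and $Z$ by
\[
 J+X=\kappa^{-n}U(\omega|\ell),\qquad Y=W(\omega|\ell),\qquad
 Z=\kappa^{-n}\lambda^\ell U(\omega^{(\ell)}).
\]
Then $Y$ and $Z$ are bounded, and $Z$ is independent of $(J,X,Y)$.  Moreover
$J+X+Z=\kappa^{-n}U$ and $Y=W+O(\kappa^n)$.  By \eqref{eq:E2},
\[
 F(v\omega)=F(v)+\mu^nF_1(v)\bigl(J+X+Z+R(v)Y\bigr)+O(\mu^n\tau^n).
\]
Moving a random variable by at most $s$ changes the convolution of its law with
$\psi_\delta$ by at most $\|\psi'\|_1s/\delta$ in $L^1$.  So the error term can
be dropped at a cost $O(T\tau^n)$.  After an affine change of variable, we
must convolve the law of $J+X+Z+R(v)Y$ with $\psi_{\delta'}$, where
$\delta'=\delta/(\mu^nF_1(v))\asymp1/T$.

Let $G$ be an event with exponentially small complement, not depending on $v$,
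on which $J$ takes $O(e^{\eps n}\kappa^{-n\alpha})$ values.  Such events exist by
Lemma~\ref{lem:cover}, and $G$ will be specified further below.  Let $\sigma_j$
be the image under $(X+Z,Y)$ of the restriction of $\PP$ to $G\cap\{J=j\}$.
Its projection by $(x,y)\mapsto x+R(v)y$ is supported in a fixed interval.  By
Cauchy--Schwarz and Plancherel, the convolution of this projection with
$\psi_{\delta'}$ has $L^1$ norm
\[
 \lesssim E_{j,v}^{1/2}+T^{-1}\sigma_j(\R^2),\qquad
 E_{j,v}=\int_{|\xi|\asymp T}|\widehat\sigma_j(\xi,R(v)\xi)|^2\,d\xi.
\]
The second term accounts for the tails of $\psi_{\delta'}$.  We may also discard
an exponentially small proportion of the words $v$, since each contributes at
most $\|\psi\|_1$.  By Cauchy--Schwarz in $j$ and $v$, it suffices to show that
\begin{equation}\label{eq:goal}
 e^{\eps n}\kappa^{-n\alpha}\sum_j\EE_vE_{j,v}
\end{equation}
is exponentially small, the discarded words being omitted.

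{\bf Step 2: the case $\alpha<1$.}  Here $\dim\nu_\tau=1$ by
Proposition~\ref{prop:surplus}, and $R(v\omega)=R(v)+O(1/T)$.  By
\eqref{eq:basic} we can discard words so that each interval of length $1/T$
contains $R(v)$ for a proportion $O(e^{\eps n}/T)$ of all words.  By
Proposition~\ref{prop:planar} with the grid $(\kappa^n/T,1/T)$, we can choose $G$
so that
\begin{equation}\label{eq:square-mass}
 \sigma_j(Q)\lesssim e^{\eps n}\kappa^{n\alpha}T^{-\alpha-\beta}
\end{equation}
for all $j$ and all squares $Q$ of side $1/T$.

Write $\EE_vE_{j,v}=\int|\widehat\sigma_j|^2\,d\Lambda$, where $\Lambda$ is the
average of the measures $d\xi$ on the segments $\{(\xi,R(v)\xi):|\xi|\asymp T\}$.
It is supported in a disc of radius $O(T)$ and gives mass $O(e^{\eps n}/T)$ to
each unit square.  Take an even Schwartz function $\theta$ equal to one on a
fixed box containing the supports of all $\sigma_j$.  Then
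$\widehat\sigma_j=\widehat\sigma_j*\widehat\theta$, so
$|\widehat\sigma_j|^2\lesssim|\widehat\sigma_j|^2*|\widehat\theta|$.  The
function $|\widehat\theta|*\Lambda$ is $O(e^{\eps n}/T)$ everywhere, and its
integral outside a disc of radius $O(T)$ is $O(1/T)$.  Using
\eqref{eq:plancherel} and $\sigma_j(\R^2)^2\lesssim T^2\sum_Q\sigma_j(Q)^2$, we
obtain
\[
 \EE_vE_{j,v}\lesssim e^{\eps n}\,T\sum_Q\sigma_j(Q)^2.
\]
The measures $\sigma_j$ have total mass at most one.  By \eqref{eq:square-mass},
the quantity \eqref{eq:goal} is therefore $O(e^{3\eps n}T^{1-\alpha-\beta})$.
Since $\alpha+\beta>1$, this is exponentially small for small $\eps$.

{\bf Step 3: the case $\alpha=1$.}  Now $\beta>0$, but $\nu_\tau$ need not have
full dimension.  We discard no words.  Let $i$ be maximal with
$(\tau\vartheta^{1/2})^{-i}\le T$, and put $T_1=\vartheta^{-i/2}$.  Then
$T_1\le T$ grows exponentially with $n$, and
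\[
 T\tau^i\asymp T_1,\qquad T\tau^i\vartheta^i\asymp1/T_1.
\]

The variable $J$ takes only $O(\kappa^{-n})$ values, so Step 1 imposes no
condition on $G$.  We take $G=G_1\cap G_2$, with $G_1$ depending on
$\omega|\ell$ and $G_2$ on $\omega^{(\ell)}$.  Let $\sigma'_j$ be the
distribution of $(X,Y)$ on $G_1\cap\{J=j\}$, and let $\nu'$ be that of $Z$ on
$G_2$, both without normalization.  Then
\[
 \widehat\sigma_j(\xi,R(v)\xi)
 =\widehat{\nu'}(\xi)\,\widehat{\sigma'_j}(\xi,R(v)\xi).
\]
By \eqref{eq:basic} we can choose $G_2$ so that $\nu'$ gives mass
$O(e^{\eps n}/T)$ to intervals of length $1/T$.  Then \eqref{eq:plancherel} gives
\begin{equation}\label{eq:nu-energy}
 \int_{|\xi|\asymp T}|\widehat{\nu'}(\xi)|^2\,d\xi\lesssim e^{\eps n}.
\end{equation}
By Proposition~\ref{prop:planar} we can choose $G_1$ so that, for all $j$ and all
intervals $I$ of length $1/T_1$,
\begin{equation}\label{eq:strip-mass}
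 \sigma'_j(\R^2)\lesssim e^{\eps n}\kappa^n,\qquad
 \sigma'_j(\R\times I)\lesssim e^{\eps n}\kappa^nT_1^{-\beta}.
\end{equation}

Fix $|\xi|\asymp T$.  Expanding the square gives
\[
 \EE_v|\widehat{\sigma'_j}(\xi,R(v)\xi)|^2
 \le\iint\bigl|\EE_ve^{-2\pi\sqrt{-1}\,\xi(y-y')R(v)}\bigr|\,
 d\sigma'_j(x,y)\,d\sigma'_j(x',y').
\]
Replace $R(v)$ by the value of $R$ at a random infinite extension of $v$, and
apply \eqref{eq:ER} after the first $i$ digits.  The integrand is at most
\[
 2^{-i}\sum_{|u|=i}
 \bigl|\widehat\nu_\tau\bigl(\xi\tau^iB(u)(y-y')\bigr)\bigr|
 +O(T\tau^n+1/T_1).
\]
Here $|\xi\tau^iB(u)|\asymp T_1$.  By Lemma~\ref{lem:sparse} there is
$c\in(0,1)$, independent of $\eps$, with the following property.  For fixed $u$
and $y$, the term of the sum is $O(T_1^{-c})$ unless $y'$ lies in one of
$O(T_1^{\beta/2})$ intervals of length $1/T_1$.  Hence \eqref{eq:strip-mass} gives
\[
 \sum_j\EE_v|\widehat{\sigma'_j}(\xi,R(v)\xi)|^2
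 \lesssim e^{\eps n}\kappa^n\bigl(T_1^{-c}+T_1^{-\beta/2}+T\tau^n\bigr).
\]
Together with \eqref{eq:nu-energy}, this bounds \eqref{eq:goal} by a constant
times $e^{3\eps n}(T_1^{-c}+T_1^{-\beta/2}+T\tau^n)$.  This is exponentially
small for small $\eps$.
\end{proof}

\subsection{The density}

\begin{corollary}\label{cor:density}
Every $\rho^v$ has a density $f_v$.  For each fixed $0<\eta<\log(1/\tau)$, the
quantity $\EE_v\|f_v-\varphi_{\delta_n}*\rho^v\|_1$ is exponentially small.
\end{corollary}

\begin{proof}
As distributions,
\[
 \rho^v=\varphi_{\delta_n}*\rho^v+\sum_{i\ge0}\psi_{2^{-i}\delta_n}*\rho^v.
\]
For $n'\ge n$, the measure $\rho^v$ is the average of the measures $\rho^{v'}$
over the extensions $v'$ of length $n'$.  So Proposition~\ref{prop:smoothing} at
level $n'$ bounds the mean $L^1$ norm of each of the $O(1)$ terms with
$2^{-i}\delta_n\in[\delta_{n'+1},\delta_{n'}]$.  Summing over $n'\ge n$ proves
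convergence in $L^1$ and the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ac}]
For $a>1$, Corollary~\ref{cor:density} applies on every regular interval, so
$\rho_a$ is absolutely continuous.  Let $\rho$ be the law of $F$.
Proposition~\ref{prop:smoothing} gives $\|\psi_\delta*\rho\|_1\lesssim\delta^s$
for some $s>0$, while $\|\psi_\delta*\rho\|_\infty\lesssim\delta^{-1}$.  Thus
$\|\psi_\delta*\rho\|_p\lesssim\delta^{(1+s-p)/p}$, and the density belongs to
$L^p$ for $1\le p<1+s$.  Since $\widehat\psi(\pm2)=1$, we also have
$|\widehat\rho(\pm2/\delta)|\lesssim\delta^s$.

For $a=1$, the increasing function $\Phi_1$ has derivative $\Phi_2\ge1$ almost
everywhere, by \eqref{eq:derivative}.  Hence its inverse is Lipschitz, and
$\rho_1$ is absolutely continuous.  For $a<1$ we have $\lambda<1/2$.  By
\eqref{eq:chain}, the image of a regular interval is covered by $2^n$ intervals
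of length $O(\lambda^n)$, so it is a null set.
\end{proof}

\section{Dimensions of the fibers and of the graph}\label{sec:dimensions}

\subsection{The conditional measures}

Put $A_n=\kappa^{n\alpha}\mu^{-n}=\lambda^{-n}\kappa^{-n(1-\alpha)}$.  This is
the typical mean density of $\rho^v$ at scale $\mu^n$.  The next lemma says
that finer scales do not change it.

\begin{lemma}\label{lem:typical-density}
For $\PP$-almost every $\omega$, one has $f_{\omega|n}(F(\omega))=A_ne^{o(n)}$.
If $\mu\ge1/2$, the same holds when $f_{\omega|n}$ is replaced by its averages
over the dyadic intervals of length $2^{-n}$.
\end{lemma}

\begin{proof}
Fix small $\eps,\eta>0$.  Let $\widetilde\rho^{\,v}$ be the part of $\rho^v$
coming from the tails whose cell $[U]_{\kappa^n}$ has probability at most
$e^{\eps n}\kappa^{n\alpha}$.  The omitted mass is exponentially small by
\eqref{eq:basic}.  By \eqref{eq:E1}, $\widetilde\rho^{\,v}$ gives mass
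$O(e^{\eps n}\kappa^{n\alpha})$ to every interval of length $\mu^n$, and hence to
every interval of length $\delta_n$.  Therefore
$g_v=\varphi_{\delta_n}*\widetilde\rho^{\,v}$ satisfies
$\|g_v\|_\infty\lesssim e^{(\eps+\eta)n}A_n$.  On the set where
$f_v>2\|g_v\|_\infty$ we have $f_v\le2|f_v-g_v|$.  By
Corollary~\ref{cor:density}, the mean $\rho^v$-mass of this set is exponentially
small.

By Lemma~\ref{lem:cover} and \eqref{eq:E1}, all but an exponentially small part
of $\rho^v$ lies in $O(e^{\eps n}\kappa^{-n\alpha})$ intervals of length
$\asymp\mu^n$.  Their total length is $O(e^{\eps n}/A_n)$.  The part of their
union where $f_v<e^{-2\eps n}A_n$ therefore has mass $O(e^{-\eps n})$.

The Borel--Cantelli lemma, with $\eps$ and $\eta$ tending to zero along a
sequence, proves the first assertion.  The second has the same proof.  Indeed,
averaging does not increase $L^1$ or $L^\infty$ norms, and for
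$2^{-n}\le\mu^n$ the covering intervals can be taken to be unions of dyadic
intervals of length $2^{-n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibers}]
It suffices to work on one regular interval, rescaled to $[0,1)$.  For any
finite measure, local dimensions can be computed almost everywhere along
dyadic cubes.

Given $F=z$, the conditional probability of a cylinder $v$ of length $n$ is
$2^{-n}f_v(z)/f_\varnothing(z)$.  By Lemma~\ref{lem:typical-density}, for
$v=\omega|n$ and $z=F(\omega)$ this is almost surely
\[
 2^{-n}A_ne^{o(n)}=2^{-nd(a)+o(n)}.
\]
This proves \eqref{eq:d}, and $d(a)>0$ is Lemma~\ref{lem:deficit}.

The dyadic square of side $2^{-n}$ containing the graph point coded by $\omega$
has mass $2^{-n}\rho^{\omega|n}(I)$, where $I$ is its vertical side.  If $a\ge2$,
then $\mu=a/(a+2)\ge1/2$, and Lemma~\ref{lem:typical-density} gives
$\rho^{\omega|n}(I)=2^{-n}A_ne^{o(n)}$.  If $a\le2$, then $\mu^n\le2^{-n}$.  By
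\eqref{eq:E1}, once $\omega|n$ is fixed, the interval $I$ and the cell
$[U(\omega^{(n)})]_{(2\lambda)^{-n}}$ determine each other up to $O(1)$ choices.
So \eqref{eq:basic}, Lemma~\ref{lem:cover} and the Borel--Cantelli lemma give
$\rho^{\omega|n}(I)=(2\lambda)^{-n\alpha}e^{o(n)}$ almost surely.  This proves
\eqref{eq:graph-measure}.
\end{proof}

\subsection{Coverings of the graph}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
The oscillation of $F$ on a cylinder of length $n$ is $O(\lambda^n)$.  Hence the
graph over that cylinder is covered by $O((2\lambda)^n)$ squares of side
$2^{-n}$.  Conversely, $U(01^\infty)>U(10^\infty)$ because $\lambda>1/2$.  By
\eqref{eq:E1}, $F(v01^\infty)>F(v10^\infty)$ for all long words $v$.  The
intervals $D_v=[F(v0^\infty),F(v1^\infty)]$ thus satisfy
$D_v\subset D_{v0}\cup D_{v1}$, and their lengths are $\asymp\lambda^{|v|}$.
It follows that $F$ takes every value of $D_v$ on the cylinder $v$.  Omitting the
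countably many non-canonical expansions leaves a dense subset of $D_v$.  The
box dimension is therefore $\log_2(4\lambda)$.

If $\alpha=1$, Theorem~\ref{thm:fibers} gives the lower bounds in (i).  By
Marstrand's slicing theorem, $\dimH\Phi_a^{-1}(z)\le\dimH\Gamma_a-1$ for
Lebesgue-almost every $z$, and hence for $\rho_a$-almost every $z$.  This
proves (i), and it reduces (ii) to the assertion about the graph.

Let $\alpha<1$.  Choose $b>0$ with $\lambda^b\ge\max(\kappa,1/(2\lambda))$, and
put $\ell=\lfloor bn\rfloor$.  Then $\lambda^{n+\ell}\ge\max(\mu^n,2^{-n})$.  By
Lemma~\ref{lem:cover} there is $c>0$, depending only on $a$, such that all but a
proportion $O(e^{-c\ell})$ of the words of length $\ell$ have their value of $U$
in $O(e^{-c\ell}\lambda^{-\ell})$ intervals of length $\lambda^\ell$.  Call these
words typical.  By \eqref{eq:E1}, the graph points for which
$\omega^{(n)}|\ell$ is typical are covered by $O(e^{-c\ell}(4\lambda)^n)$ squares
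of side $2^{-n}$.  The remaining points are covered by
$O(e^{-c\ell}(4\lambda)^{n+\ell})$ squares of side $2^{-n-\ell}$.  For
$s=\log_2(4\lambda)-c'$, the sum of the $s$th powers of all the sides is
$O(e^{-c\ell}2^{c'(n+\ell)})$.  This tends to zero for a small $c'>0$ that does
not depend on $w$.  Countable stability gives $\dimH\Gamma_a\le s$.
\end{proof}

\section{Explicit parameters and concluding remarks}\label{sec:examples}

\subsection{The golden ratio}

For $a=(1+\sqrt5)/2$ one has $\lambda=1/a$, and $\alpha=0.99571\ldots$ by
Alexander and Zagier \cite{AZ}.  The measure $\rho_a$ is absolutely continuous,
although $\nu_\lambda$ is singular.  Three numbers that coincide for the
derivative of the zeta-star correspondence are now distinct:
\[
 1+d(a)=1.3037\ldots,\qquad
 \dim\mathfrak m_a=1.3044\ldots,\qquad
 \log_2(4\lambda)=1.3057\ldots.
\]

\subsection{An unbounded density}

\begin{proposition}\label{prop:unbounded}
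Let $\theta=1.9275\ldots$ be the positive root of
$\theta^4=\theta^3+\theta^2+\theta+1$, and let $a=1/(\theta-1)$.  The density of
$\rho_a$ is essentially unbounded on every open interval meeting its support.
\end{proposition}

\begin{proof}
Here $\lambda=1/\theta$ and $U(10000)=U(01111)$.  Concatenating $k$ such blocks
shows that $\nu_\lambda$ gives mass at least $2^{-4k}$ to an interval of length
$O(\lambda^{5k})$.  Choose $k$ with $\lambda^{5k}\asymp\kappa^n$.  By
\eqref{eq:E1}, every cylinder of length $n$ sends mass at least $2^{-n-4k}$ into
an interval of length $O(\mu^n)$.  The logarithm of the ratio is at least
\[
 n\Bigl(\chi'\Bigl(1-\frac{4\log2}{5\chi}\Bigr)-\log(2\lambda)\Bigr)-O(1).
\]
Since $\chi=0.6562\ldots$, $\chi'=0.3928\ldots$ and $\log(2\lambda)=0.0368\ldots$,
the coefficient of $n$ exceeds $0.02$.  Finally, an open interval of positive
$\rho_a$-measure contains the image of some cylinder in a regular interval.
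\end{proof}

\subsection{Limits of the argument}

The exponent $p$ in Theorem~\ref{thm:ac} is not explicit, because
Lemma~\ref{lem:transfer} controls only R\'enyi entropies of order close to one.
In particular, this paper does not address the square integrability
conjectured in \cite{LiDer} for $a=2$, or its analogue for other parameters.
Proposition~\ref{prop:unbounded} shows that boundedness fails for the family as
a whole.  When $\alpha<1$ we have computed the dimensions of the natural
measures, but for the graph and the fibers as sets we have only bounds.
Finally, the smoothing depends on the nonlinear term $W$ and on the variation
of $R$, so it gives no new information on the absolute continuity of
$\nu_\lambda$ itself.

\begin{thebibliography}{99}

\bibitem{AZ} J. C. Alexander and D. Zagier, \emph{The entropy of a certain
infinitely convolved Bernoulli measure}, J. London Math. Soc. \textbf{44} (1991).

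\bibitem{ARW} A. Algom, F. Rodriguez Hertz and Z. Wang, \emph{Absolutely
continuous convolutions and projections of fractal measures}, arXiv:2609.36035.

\bibitem{BBBP} F. Beaucoup, P. Borwein, D. W. Boyd and C. Pinner,
\emph{Multiple roots of $[-1,1]$ power series}, J. London Math. Soc.
\textbf{57} (1998).

\bibitem{BV} E. Breuillard and P. P. Varj\'u, \emph{Entropy of Bernoulli
convolutions and uniform exponential growth of linear groups}, J. Anal. Math.
\textbf{140} (2020).

\bibitem{CFMZ} G. Cheng, X. Fang, X. Ma and H. Zhang, \emph{Absolute continuity
and sharp integrability thresholds for algebraic Bernoulli convolutions outside
the Salem case}, arXiv:2612.39357.

\bibitem{Cordoba} A. C\'ordoba, \emph{The Kakeya maximal function and the
spherical summation multipliers}, Amer. J. Math. \textbf{99} (1977).

\bibitem{Erdos39} P. Erd\H os, \emph{On a family of symmetric Bernoulli
convolutions}, Amer. J. Math. \textbf{61} (1939).

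\bibitem{Erdos40} P. Erd\H os, \emph{On the smoothness properties of a family of
Bernoulli convolutions}, Amer. J. Math. \textbf{62} (1940).

\bibitem{Falconer} K. J. Falconer, \emph{Hausdorff dimension and the exceptional
set of projections}, Mathematika \textbf{29} (1982).

\bibitem{FengHu} D.-J. Feng and H. Hu, \emph{Dimension theory of iterated
function systems}, Comm. Pure Appl. Math. \textbf{62} (2009).

\bibitem{Furstenberg} H. Furstenberg, \emph{Ergodic fractal measures and
dimension conservation}, Ergodic Theory Dynam. Systems \textbf{28} (2008).

\bibitem{Garsia} A. M. Garsia, \emph{Entropy and singularity of infinite
convolutions}, Pacific J. Math. \textbf{13} (1963).

\bibitem{HS} K. G. Hare and N. Sidorov, \emph{A lower bound for the dimension of
Bernoulli convolutions}, Exp. Math. \textbf{27} (2018); arXiv:1609.02131.

\bibitem{HMO} M. Hirose, H. Murahara and T. Onozuka, \emph{Multiple zeta-star
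values for indices of infinite length}, 2025.

\bibitem{Hochman} M. Hochman, \emph{On self-similar sets with overlaps and
inverse theorems for entropy}, Ann. of Math. \textbf{180} (2014).

\bibitem{JS} X. Jin and T. Sahlsten, \emph{Absolute continuity of projections
and dimension conservation for self-similar sets and measures},
arXiv:2609.29301.

\bibitem{Kahane} J.-P. Kahane, \emph{Sur la distribution de certaines s\'eries
al\'eatoires}, M\'em. Soc. Math. France \textbf{25} (1971).

\bibitem{KV} V. A. Kaimanovich and A. M. Vershik, \emph{Random walks on discrete
groups: boundary and entropy}, Ann. Probab. \textbf{11} (1983).

\bibitem{LiTop} J. Li, \emph{The topology of the set of multiple zeta-star
values}, arXiv:2309.07569.

\bibitem{LiRat} J. Li, \emph{Rational deformations of the set of multiple
zeta-star values}, J. Number Theory (2025).

\bibitem{LiDer} J. Li, \emph{The derivative function of the zeta-star
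correspondence}, arXiv:2609.31249.

\bibitem{LiZhao} J. Li and H. Zhao, \emph{The fibers of the right derivative of
the zeta-star correspondence}, arXiv:2612.48200.

\bibitem{OpenAI} OpenAI, \emph{Arithmetic classification and non-Pisot
singularity for Bernoulli convolutions}, preprint, 2026,
\url{github.com/openai/math}.

\bibitem{PU} F. Przytycki and M. Urba\'nski, \emph{On the Hausdorff dimension of
some fractal sets}, Studia Math. \textbf{93} (1989).

\bibitem{RR} A. Rapaport and H. Ren, \emph{Dimension of Bernoulli convolutions
in $\R^d$}, arXiv:2406.05495.

\bibitem{SSS} S. Saglietti, P. Shmerkin and B. Solomyak, \emph{Absolute
continuity of non-homogeneous self-similar measures}, Adv. Math. \textbf{335}
(2018); arXiv:1709.05092.

\bibitem{Shmerkin} P. Shmerkin, \emph{On the exceptional set for absolute
continuity of Bernoulli convolutions}, Geom. Funct. Anal. \textbf{24} (2014).

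\bibitem{ShSo} P. Shmerkin and B. Solomyak, \emph{Absolute continuity of
self-similar measures, their projections and convolutions}, Trans. Amer. Math.
Soc. \textbf{368} (2016).

\bibitem{Solomyak} B. Solomyak, \emph{On the random series $\sum\pm\lambda^n$
(an Erd\H os problem)}, Ann. of Math. \textbf{142} (1995).

\bibitem{Varju} P. P. Varj\'u, \emph{On the dimension of Bernoulli convolutions
for all transcendental parameters}, Ann. of Math. \textbf{189} (2019).

\end{thebibliography}

\end{document}
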